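\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\begin{document}
\title{First-order transition into a staggered dense phase of the one dimensional anyon Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a Majorana representation and reflection positivity, the passage from the dilute to the dense
liquid of the anyon Hubbard chain is treated rigorously, with no cutoff on the occupation numbers.
For a phase angle at or near $\theta=\pi$ and a repulsion $U$ small compared with the hopping $t$,
we prove that the ground state has a first-order transition. It lies at
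$\mu_c=-4t/\pi+\Theta(\sqrt{Ut})$, where the density jumps from a bounded nonzero value to a value
of order $\sqrt{t/U}$. At $\theta=\pi$ and $U=0$ the gas collapses exactly at $\mu=-4t/\pi$.
At $\theta=\pi$ the pair correlation of the dense phase alternates as $(-1)^r$, and the anyon
momentum distribution approaches a half-filled Fermi sea. The jump is explained by the zero-point
energy of the dense liquid. Earlier evidence for it came from mean field theory and numerical data.
\end{abstract}
\maketitle

\section{Introduction}

An exchange of two identical particles multiplies the wave function by a phase $e^{i\theta}$.
Anyons are the particles for which $\theta$ is not restricted to $0$ and $\pi$ \cite{LM}.
On a chain they are equivalent to bosons whose hopping phase depends on the density \cite{Keil}.
This anyon Hubbard model has now been realized with cold atoms \cite{Kwan,Bak}.

Using mean field (MF) theory and the density matrix renormalization group (DMRG), Zhang, Fan,
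Scott and Zhang \cite{ZFSZ} found a superfluid with oscillating correlations, which they called a
broken-symmetry superfluid. At $\theta=\pi$ they observed a direct transition between it and the
uniform superfluid, but the order of that transition remained in doubt. MF theory gave jumps.
DMRG at $t/U=4$ placed the transition at $\mu/U\approx-3.94$ and showed no clear jump.

The closest later work is Ref.~\cite{ZG}. Its DMRG data show a density jump at $U=t/2$, a partially
paired phase with a pair peak at $k=\pi$, and a collapse near $\mu\approx-1.2t$ at $U=0$.
With at most two particles per site, Ref.~\cite{GS} found that the partially paired phase sets in
through a kink instead. Recent analytic studies concern bosonization at unit filling \cite{Bon1},
and symmetries and two-particle states \cite{Bon2}. We know of no proof of a first-order transition
in this model. Does the density really jump in the infinite chain, and if so, where?

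Here we answer both questions for small $U/t$. Theorem~1 shows that the density jumps from a
bounded value to order $\sqrt{t/U}$ at a point $\mu_c$ with
\[
0.15\sqrt{Ut}\le\mu_c+4t/\pi\le1.15\sqrt{Ut}.
\]
Theorem~2 gives the oscillating correlations on the dense side.

The proof uses the $c$-number substitution \cite{LSY}, reflection positivity and chessboard
estimates \cite{FILS,KLS,JP}, and IMS localization \cite{Simon}. It is inspired by the forbidden-gap
argument of Ref.~\cite{BK} and the coherent-state chessboard method of Ref.~\cite{BCS}.
Those works treat reflection positive models at positive temperature, whereas soft-core bosons lack
the particle-hole symmetry that reflection positivity usually needs. We restore it at a bounded
cost per reflection plane, and we locate a region of intermediate density at a bounded cost.

Section~\ref{sec:model} sets up the model and the method. Section~\ref{sec:coh} bounds the energy
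of a dense window. The theorems are proved in Sec.~\ref{sec:gs} and discussed in
Sec.~\ref{sec:con}. Three lemmas are proved in the appendices.

\section{The model, methods and observables}\label{sec:model}

\subsection{Model}

On an open chain of $L$ sites with unrestricted occupations,
\be
H=T+\frac U2\sum_jn_j(n_j-1),\qquad
T=-t\sum_{j=1}^{L-1}\big(b_j^\dagger e^{i\theta n_j}b_{j+1}+{\rm h.c.}\big).
\ee
We set $t=1$ in all proofs, and $\theta=\pi$ except in Sec.~\ref{sec:near}. Write
\be\label{range}
K=H-\mu N,\qquad \nu=\mu+4/\pi .
\ee
In the estimates below $U>0$ is small and $0\le\nu\le1.2\sqrt U$, so $\mu<0$.
The letter $C$ denotes absolute constants, and subscripts show any dependence on parameters.

Let $E_L$ be the lowest eigenvalue of $K$. In a product of two states with definite particle
numbers, the bond joining them has zero mean. Hence $E_L$ is subadditive, and
\be\label{sub}
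g(\mu)=\lim_{L\to\infty}E_L/L,\qquad E_L\ge gL\quad\text{for all }L .
\ee
The \emph{excess} of a state is $\Delta=\la K\ra-gL\ge0$. For ground states $\Delta=o(L)$.

\subsection{Majorana representation and chessboard method}\label{sec:method}

Give each site a boson $B_j$ and a qubit $\tau_j$, and consider
\be\label{ext}
T=-\sum_j\sigma_j\big(B_j^\dagger B_{j+1}+{\rm h.c.}\big),\qquad
\sigma_j=\tau^z_j\tau^x_{j+1}.
\ee
This is a Klein transformation. The bosons $\tilde b_j=\tau^x_jB_j$ commute with the signs
$G_j=\tau^y_j(-1)^{n_j}$, and
$\sigma_jB_j^\dagger B_{j+1}=-iG_j\,\tilde b_j^\dagger(-1)^{n_j}\tilde b_{j+1}$.
For fixed $G_j$ the factors $-iG_j$ are removed by $\tilde b_j=u_jb_j$ with $u_1=1$ and
$u_{j+1}=iG_ju_j$. Thus Eq.~(\ref{ext}) is a direct sum of $2^L$ copies of the model, and
\be\label{stag}
B_j^2=(-1)^{j-1}b_j^2 .
\ee
The $\sigma_j$ are Majorana bilinears. For real numbers $J_j$, the lowest eigenvalue of
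$-\sum_jJ_j\sigma_j$ is $-\frac12\Tr|h|$, where $h$ is the symmetric tridiagonal matrix with
off-diagonal entries $J_j$ and zero diagonal \cite{LSM}. For constant $J>0$ this is $-2J/\pi$
per site as $L\to\infty$.

A site is \emph{classical} if $B_j$ is replaced by a number $z_j$ and its on-site term by
$\frac U2|z_j|^4-\mu|z_j|^2$. Its qubit is kept. A \emph{segment} $A$ is a chain of $|A|$ quantum
or classical sites, and $E(A)$ is the lowest energy of its $K$. Its mirror image $A^*$ has the
sites in reverse order and $z_j$ replaced by $\bar z_j$.

Two segments with facing classical end values $z,z'$ can be joined by a term $-J\sigma$.
We call $J$ \emph{admissible} if $|J|\le2|z||z'|$, and we write $AV$ for the joint with
$J=2|z||z'|$. If both ends of $A$ are classical, define
\[
\mathfrak e(A)=\lim_{p\to\infty}E\big((AA^*)^p\big)/2p .
\]
The limit exists because the joints are bounded operators. Appendix~\ref{app:chess} proves the
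following.

\head{Lemma 1.} \emph{One has $\mathfrak e(A)\ge g|A|$. A chain of segments $A_0,\dots,A_m$ with
admissible joints has energy at least $g|A_0|+\sum_{i=1}^{m-1}\mathfrak e(A_i)+g|A_m|$.}

\subsection{The observables and elementary bounds}

The function $g$ is concave. Its left and right derivatives are $-\rho_-(\mu)$ and $-\rho_+(\mu)$,
and every limiting ground-state density lies in $[\rho_-,\rho_+]$. We call $\mu$ \emph{regular} if
$\rho_-=\rho_+=\rho$, which holds outside a countable set. A first-order transition is a point with
$\rho_-<\rho_+$. The energy per site $e(\rho)$ at fixed density is then linear on $[\rho_-,\rho_+]$.

The anyon operators $a_j=b_j(-1)^{\sum_{i<j}n_i}$ obey $\{a_i,a_j^\dagger\}=\delta_{ij}(2n_j+1)$.
With $a(k)=\sum_ja_je^{-ikj}$ we have $\{a(k),a(k)^\dagger\}=2N+L$ and
$T=-\int\frac{dk}{2\pi}\,2\cos k\;a(k)^\dagger a(k)$. Therefore
\be\label{sos}
T+\frac4\pi N+\frac2\pi L=
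\int_{|k|>\pi/2}\frac{dk}{\pi}|\cos k|\,a(k)^\dagger a(k)
+\int_{|k|<\pi/2}\frac{dk}{\pi}|\cos k|\,a(k)a(k)^\dagger\ge0 .
\ee
Every limiting ground-state density $\rho$ thus satisfies
\be\label{low}
g\ge-\frac2\pi-\nu\rho+\frac U2\rho(\rho-1).
\ee
Two trial states give upper bounds. The first is the hard-core Fermi sea at filling $1/4$. The
second is the coherent state $z_j=\sqrt{\nu/U}$ with the Majorana ground state. They yield
\be\label{up}
g\le g_1:=\frac{1-\sqrt2}{\pi},\qquad g\le-\frac{\nu^2}{2U}.
\ee
In particular $g<0$, and Eq.~(\ref{low}) gives $\rho\le3/\sqrt U$ for small $U$.

\head{Lemma 2.} \emph{For any state and any set $\mathcal M$ of sites,
$U^2\sum_{j\in\mathcal M}\la(n_j+1)^2\ra\le C(U\Delta+|\mathcal M|)$.}

\emph{Proof.} Put $\omega_i=2^{-{\rm dist}(i,\mathcal M)}$. Choose $u$ uniformly in $(0,1)$ and
delete all bonds touching $\{i:\omega_i>u\}$. A deleted bond is at least $-(n_i+n_{i+1})$, and each
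bond at site $i$ is deleted with probability at most $2\omega_i$. The sites with $\omega_i\le u$
contribute at least $gL$, by Eq.~(\ref{sub}) and $g<0$. Averaging over $u$ gives
\[
\Delta\ge\sum_i\omega_i\Big\la\frac U2n_i(n_i-1)-4n_i\Big\ra
\ge\sum_i\omega_i\Big(\frac U4\la(n_i+1)^2\ra-\frac CU\Big).
\]
Finally, $\sum_i\omega_i\le3|\mathcal M|$. $\square$

\section{Coherent-state results}\label{sec:coh}

\subsection{Energy of a classical window}

For a segment of $w\ge2$ classical sites with values $z=(z_1,\dots,z_w)$, write
\be\label{defF}
\mathfrak e(z)=\F(z)+\sum_j\Big(\frac U2|z_j|^4-\nu|z_j|^2\Big),\qquad
\F(z)=\frac4\pi\sum_j|z_j|^2-\mathcal E(z).
\ee
Here $-\mathcal E$ is the Majorana energy per copy of the segment. The function $\F$ is continuous
and homogeneous of degree two. It is invariant under a common phase and under each sign change
$z_j\to-z_j$. With $z_j=x_j+ip_j$, let
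\[
Q(z)=\frac2\pi\sum_{j=1}^{w-1}\Big[\frac23(x_{j+1}-x_j)^2+(p_{j+1}-p_j)^2\Big].
\]

\head{Lemma 3.} \emph{(a) There is $c_w>0$ with $\F(z)\ge c_w\sum_j\min_\pm|z_j\mp z_1|^2$.
(b) For each $\epsilon>0$ there is $\eta>0$ such that $\F(z)\ge(1-\epsilon)Q(z)$ whenever
$|z_j/\alpha-1|\le\eta$ for all $j$ and some $\alpha>0$.}

\medskip
The proof is in Appendix~\ref{app:class}. The factor $2/3$ accounts for the response of the
Majorana chain to a modulation of the density.

\subsection{Zero-point energy}

Write $B=X+iP$, so that $[X,P]=i/2$. For $0<\kappa\le1$, let $|z,\kappa\ra$ be the squeezed state
centered at $z$, with variance $\kappa/4$ in $X$ and $1/(4\kappa)$ in $P$. The
\emph{$\kappa$-measurement} is the resolution of the identity $|z,\kappa\ra\la z,\kappa|\,d^2z/\pi$.
Its outcome is distributed as the Wigner function plus Gaussian noise with these variances.
Denote means over outcomes by $\Ex$. The operator corresponding to the outcome $z$ is $B$, and
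\be\label{mom}
\Ex|z|^2=\la n\ra+\lambda,\qquad \lambda=\tfrac12+\tfrac14(\kappa+\kappa^{-1}),\qquad
\Ex|z|^4\le\la n(n-1)\ra+C_\kappa\la n+1\ra .
\ee

\head{Lemma 4.} \emph{Given $w,\kappa,\epsilon$, there is $\alpha_0$ such that for all
$\alpha\ge\alpha_0$ and every state of the modes $2,\dots,w$, their $\kappa$-measurement satisfies}
\[
\Ex\,\F(\alpha,z_2,\dots,z_w)\ge(1-\epsilon)(w-2)\beta,\qquad
\beta=\frac2\pi\Big(\sqrt{\frac23}+\frac\kappa3+\frac1{2\kappa}\Big).
\]

\emph{Proof.} Let $Q_0(\zeta)=Q(0,\zeta_2,\dots,\zeta_w)$, which is positive definite.
Since $[X_{j+1}-X_j,P_{j+1}-P_j]=i$,
\[
\tfrac23(X_{j+1}-X_j)^2+(P_{j+1}-P_j)^2\ge\sqrt{2/3}.
\]
Adding the noise on the $w-2$ bonds with $j\ge2$ gives $\Ex Q_0\ge(w-2)\beta$ in every state.

Let $\mathcal T_R\ge0$ be the operator whose mean is $\Ex(R-Q_0)_+$. It is compact, and
$R-\|\mathcal T_R\|=\inf\Ex\min(Q_0,R)$. This infimum tends to $\inf\Ex Q_0$ as $R\to\infty$.
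Indeed, the minimizing vectors have uniformly tight outcome distributions. The operator of a
bounded set of outcomes is compact, so a subsequence converges in norm, and Fatou's lemma applies.
Fix $R$ with $R-\|\mathcal T_R\|\ge(1-\epsilon/3)(w-2)\beta$.

If $\F<R$, Lemma 3(a) provides signs $s_j$ with $|s_jz_j-\alpha|^2\le R/c_w$. For large $\alpha$,
Lemma 3(b) then applies. Hence for all $z_2,\dots,z_w$,
\[
\F\ge(1-\epsilon/3)\Big[R-\sum_{s\in\{\pm\}^{w-1}}\big(R-Q_0(sz-\alpha)\big)_+\Big].
\]
The sum corresponds to the operator $\sum_sV_s\mathcal T_RV_s^\dagger$, where $V_s$ is a
displacement by $\alpha$ followed by parities. Its norm equals that of the block matrix
$\mathcal T_R^{1/2}V_s^\dagger V_{s'}\mathcal T_R^{1/2}$. For $s\ne s'$ the unitary
$V_s^\dagger V_{s'}$ tends weakly to zero as $\alpha\to\infty$, so these blocks vanish in norm by
compactness. The norm therefore tends to $\|\mathcal T_R\|$. $\square$

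\subsection{Windows in the quantum chain}

Take any state and $m$ windows $W$ of $w$ consecutive sites. The windows avoid the sites $1$ and
$L$ and are separated by at least two sites. Let $W^+$ be $W$ together with its two neighbors.
Perform the $1$-measurement on these neighbors and on the first site of $W$. On the other sites of
$W$ perform the $\kappa$-measurement, with axes rotated by the phase found on the first site.

\head{Lemma 5.} \emph{With these outcomes,}
\be\label{win}
\Delta\ge\sum_W\Big\{\Ex\,\F(z_W)+\sum_{j\in W}\Ex\Big(\frac U2|z_j|^4-\nu|z_j|^2\Big)
-w\Big(g+\frac4\pi\lambda\Big)-\frac8\pi-C_\kappa U\sum_{j\in W^+}\la n_j+1\ra\Big\}.
\ee

\emph{Proof.} Make the measured sites classical, with the outcomes as values, and evaluate the
energy in the conditional state of the rest. Each hopping term is linear in each $B_j$, so its mean
is unchanged. By Eq.~(\ref{mom}), the on-site mean of a $\kappa$-measured site grows by at most
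$\frac4\pi\lambda+C_\kappa U\la n_j+1\ra$. For a $1$-measured site $\lambda$ is replaced by
$1\le\lambda$.

The new chain consists of the windows and the segments between them. Its joints
$2\,{\rm Re}\,\bar zz'$ are admissible. By Lemma~1 its energy is at least
$\sum_W\mathfrak e(z_W)+g(L-mw)$. Inserting Eq.~(\ref{defF}) proves the claim. $\square$

\medskip
Now take $w=2$ and $\kappa=1$, and split an arbitrary set $\mathcal B$ of bonds into four classes
modulo $4$. Use $\frac U2|z|^4-\nu|z|^2\ge-\nu^2/2U\ge-1$, Lemma 3(a), and Lemma~2 for the last term
of Eq.~(\ref{win}). This gives
\be\label{grad}
\sum_{(j,j+1)\in\mathcal B}\Ex\min_\pm|z_{j+1}\mp z_j|^2\le C(\Delta+|\mathcal B|)+C_U .
\ee
The constant $C_U$ covers the bonds at the ends of the chain, again by Lemma~2.

Put $f_j=\sqrt{n_j+1}$, with $n_j=0$ outside the chain. Given the occupations, the $|z_j|^2$ of the
$1$-measurement are independent Gamma variables with mean and variance $f_j^2$. Hence
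$\Ex(|z_j|-f_j)^2\le1$, and
\be\label{gradn}
\sum_{(j,j+1)\in\mathcal B}\la(f_{j+1}-f_j)^2\ra\le C(\Delta+|\mathcal B|)+C_U .
\ee

\section{Ground-state results}\label{sec:gs}

\subsection{The first-order transition}\label{sec:first}

\head{Theorem 1.} \emph{There are $u_0>0$ and $M<0.005/\sqrt{u_0}$ with the following property.
If $0<U/t\le u_0$ and $|\theta-\pi|\le u_0(U/t)^2$, there is a chemical potential $\mu_c$ such that}
\[
0.15\sqrt{Ut}\le\mu_c+\frac{4t}\pi\le1.15\sqrt{Ut},\qquad
\frac16\le\rho_-(\mu_c)\le M,\qquad
0.005\sqrt{\frac tU}\le\rho_+(\mu_c)\le3\sqrt{\frac tU}.
\]
\emph{For $\theta=\pi$ and $U=0$, one has $e(\rho)=e(M)-\frac{4t}\pi(\rho-M)$ for all $\rho\ge M$.}

\medskip
The mechanism is a comparison of two energies at $\nu=0$. Zero-point motion keeps a uniform dense
liquid above $\frac2\pi(\sqrt{2/3}-1)\approx-0.117$ per site, while the dilute gas reaches
$g_1\approx-0.132$. This comparison alone does not prove a jump, because finite dense droplets
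could appear gradually. To exclude that, we must find a window of intermediate density in any
mixture of phases, at an energy cost that does not grow with the droplet size.

Define the smoothed density and its averages by
\[
\tilde n(u)=\frac12\sum_in_ie^{-|u-i|},\qquad
\varrho_s(y)=\frac1s\int_y^{y+s}\tilde n(u)\,du .
\]
Appendix~\ref{app:loc} proves the following.

\head{Lemma 6.} \emph{Let $\mu$ be regular with $\rho\ge1$, and fix $w$. For all large $L$ there is
a statistical mixture of states, each carrying a set of marked points $y$, such that:
(i) the marks are more than $w+3$ away from each other and from the ends;
(ii) each state is supported on configurations with $\rho/2\le\varrho_1(y)\le3\rho/2$ at its marks;
(iii) the mean number of marks $\bar m$ is at least a fixed positive multiple of $L$, and the mean
excess is $\bar\Delta\le C\bar m/\rho$.}

\medskip
\emph{Proof of Theorem 1 for $\theta=\pi$.} We first show that, for suitable $M$ and small $U$,
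every regular $\mu$ with $0\le\nu\le1.2\sqrt U$ obeys
\be\label{key}
\rho\ge M\quad\Longrightarrow\quad\min\Big\{\frac{\nu^2}{2U},\,2\nu\rho\Big\}\ge0.012 .
\ee
Choose $\kappa=1/100$. Then
\be\label{margin}
\beta-\frac4\pi\lambda-g_1=\frac1\pi\Big(2\sqrt{\frac23}+\sqrt2-3-\frac\kappa3\Big)>0.0139 .
\ee
Next choose $\epsilon$ small, $w$ large, $\alpha_0$ from Lemma~4, $M$ large and $u_0$ small, in
this order.

Take the mixture of Lemma~6 and put $x=\lfloor y\rfloor$ for each mark. Summing over marks,
averaging over the mixture and dividing by $\bar m$ defines a probability average. Let $\|\cdot\|$
be its $L^2$ norm. For large $L$, Eq.~(\ref{gradn}) and (iii) give $\|f_{x+d+1}-f_{x+d}\|\le C$ for
every integer $d$. Thus $\|f_{x+d}-f_x\|\le C|d|$.

We have $\varrho_1(y)+1=\sum_dk_df_{x+d}^2$, with $\sum_dk_d=1$ and $0\le k_d\le Ce^{-|d|}$.
Minkowski's inequality yields
\[
\big\|f_{x+d}-\sqrt{\varrho_1(y)+1}\,\big\|\le C(1+|d|).
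\]
Apply the measurement of Lemma~5 to the windows $W=\{x,\dots,x+w-1\}$. By (ii), for $M$ large, the
average of $|z_j|^2$ is at most $2\rho$ at each position in $W^+$. By Chebyshev's inequality,
$|z_x|<\alpha_0$ has probability at most $C/\rho$.

Conditionally on an outcome $z_x$ with $|z_x|\ge\alpha_0$, we rotate its phase away and use
Lemma~4. For the other outcomes we use $\F\ge0$. Equation~(\ref{win}), divided by $\bar m$, becomes
\[
\frac C\rho\ge\Big(1-\frac C\rho\Big)(1-\epsilon)(w-2)\beta
-w\min\Big\{\frac{\nu^2}{2U},2\nu\rho\Big\}
-w\Big(g_1+\frac4\pi\lambda\Big)-\frac8\pi-C_\kappa wU\rho .
\]
Divide by $w$ and recall that $U\rho\le3\sqrt U$. With our order of choices, the terms containing
$\epsilon$, $1/w$, $1/\rho$ or $U\rho$ total less than $0.001$. By Eq.~(\ref{margin}) the minimum
exceeds $0.0129$, which proves Eq.~(\ref{key}).

Equation~(\ref{key}) shows that $\rho<M$ at regular points with $0\le\nu\le0.15\sqrt U$.
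Conversely, if $\rho<M$, Eqs.~(\ref{low}) and (\ref{up}) give
$\nu^2/2U\le2/\pi+\nu M+U/8$. For small $U$ this forces $\nu<1.15\sqrt U$.

Let $\mu_c$ be the supremum of the regular $\mu$ with $\rho<M$. Since $\rho$ is nondecreasing,
$\mu_c$ lies in the stated interval and $\rho_-(\mu_c)\le M$. Applying Eq.~(\ref{key}) just above
$\mu_c$ gives
\[
\rho_+(\mu_c)\ge\frac{0.006}{1.15\sqrt U}>\frac{0.005}{\sqrt U}.
\]
The upper bound on $\rho_+$ was shown after Eq.~(\ref{up}). From $T\ge-2N$ we get
$g_1\ge g\ge-(2+\mu)\rho_-$, so $\rho_-\ge1/6$.

Finally, fix a rational $\rho\ge M$. By subadditivity, $e(\rho)$ is an infimum of finite-chain
energies per site, so it decreases to its $U=0$ value as $U\downarrow0$. For small $U$, $e$ is
linear on $[M,\rho]$ with slope $\mu_c$, and $\mu_c\to-4/\pi$. Continuity in $\rho$ completes the
proof of the last claim. $\square$

\subsection{Phase angles near $\pi$}\label{sec:near}

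Let $\theta=\pi+\delta$ with $|\delta|\le u_0U^2$. The proofs of Eq.~(\ref{sub}), of $g\le g_1$, and
of Lemmas 2 and 6 do not depend on $\theta$.

An on-site unitary $\exp[\pm i\delta\sum_jn_j(n_j-1)/4]$ makes the extra hopping phase symmetric.
The bond in Eq.~(\ref{ext}) becomes $-\sigma_j[(B_j^-)^\dagger B^+_{j+1}+{\rm h.c.}]$, with
$B^\pm=e^{\pm i\delta n/2}B$. Complex conjugation exchanges $B^+$ and $B^-$, so the mirror image of
a segment has the same $\theta$.

At a classical site outside the windows, replace $B^\pm$ by its coherent-state mean
\[
z^\pm=z\exp\big[|z|^2(e^{\pm i\delta/2}-1)\big],
\]
and use $|z^+|=|z^-|$ in place of $|z|$ at the joints. Inside the windows keep $z$.
Appendix~\ref{app:chess} then applies unchanged. The bound $\mathfrak e(A)\ge g|A|$ is needed only
for the segments outside the windows, where it still holds.

We have $|z^\pm-z|\le|\delta||z|^3/2$ and $|e^{\pm i\delta n/2}-1|\le|\delta|n/2$. Lemma~5 therefore
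acquires an error of at most $C_\kappa|\delta|\sum_j\la(n_j+1)^2\ra$, summed over the sites within
distance two of a window. By Lemma~2 this is at most $C_\kappa u_0(U\Delta+mw)$.
It leaves Eqs.~(\ref{grad}) and (\ref{gradn}) intact, and for small $u_0$ it fits into the margin
between $0.0129$ and $0.012$.

Likewise, Lemma~2 applied to all sites shows that Eq.~(\ref{low}) and the second bound in
Eq.~(\ref{up}) change by at most $Cu_0$. The constants $3$ and $1.15$ were obtained with strict
slack, so they remain valid. This completes the proof of Theorem~1. $\square$

\subsection{Correlations and momentum distribution}

Define the normalized pair operator $\Pi$ as the operator of the function $z^2/|z|$ in the
$1$-measurement of $b$:
\[
\Pi|n\ra=\frac{\Gamma(n+\frac12)}{\sqrt{n!\,(n-2)!}}\,|n-2\ra\quad(n\ge2),\qquad
\Pi|0\ra=\Pi|1\ra=0 .
\]
At large occupation $\Pi\approx b^2/\sqrt n$. A bar denotes the average over $j$.

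\head{Theorem 2.} \emph{Let $\theta=\pi$, $0<U/t\le u_0$ and
$\mu_c<\mu\le-4t/\pi+1.2\sqrt{Ut}$. Along any sequence of ground states with $L\to\infty$ and
density tending to $\rho$, all limit points satisfy, for every $r\ge1$,}
\[
\overline{\la a_j^\dagger a_{j+r}\ra}=\frac{2\rho}{\pi r}\sin\frac{\pi r}2+O(\sqrt\rho),\qquad
{\rm Re}\,\overline{\la\Pi_j^\dagger\Pi_{j+r}\ra}=(-1)^r\rho+O(r^2),
\]
\emph{with absolute constants in the error terms.}

\emph{Proof.} Since $\nu\rho\le3.6$ and $g<0$, the mean of Eq.~(\ref{sos}) is at most $CL$.
The momentum distribution $n_a(k)=\la a(k)^\dagger a(k)\ra/L$ lies between $0$ and
$F=2\la N\ra/L+1$. The deviation $D(k)=|n_a(k)-F\,\mathbf 1_{|k|<\pi/2}|$ thus obeys $D\le F$ and
$\int|\cos k|D\,dk\le C$. Splitting the integral at $|\cos k|=\rho^{-1/2}$ gives
$\int D\,dk\le C\sqrt\rho$. A Fourier transform proves the first formula.

For the second, use Eq.~(\ref{grad}) on all bonds, with $\Delta=o(L)$. The function
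$\psi(z)=z^2/|z|$ is even and Lipschitz, so
$\overline{\Ex|\psi(z_j)-\psi(z_{j+r})|^2}\le Cr^2$ in the limit. Also
$\overline{\Ex|\psi(z_j)|^2}\to\rho+1$. Hence the average of
${\rm Re}\,\Ex[\psi(z_j)^*\psi(z_{j+r})]$ is $\rho+O(r^2)$. Equation~(\ref{stag}) supplies the
sign $(-1)^r$. $\square$

\medskip
Because $\rho$ is of order $\sqrt{t/U}$, the pair correlation keeps almost its full staggered
amplitude for all $r\ll(t/U)^{1/4}$.

\section{Discussion and conclusion}\label{sec:con}

We have proved that the weakly repulsive anyon Hubbard chain has a first-order transition in an
open region of the $(\theta,U)$ plane that contains a segment of the line $\theta=\pi$. Its
position and its density jump are determined up to constant factors in $\sqrt{Ut}$ and
$\sqrt{t/U}$. The on-site interaction is purely repulsive, so the phase separation comes from the
exchange statistics.

At $U=0$ the exact collapse point $-4t/\pi\approx-1.273t$ replaces the MF value $-t$ and the DMRG
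estimate $-1.2t$ of Ref.~\cite{ZG}. The staggered pair correlation agrees with the peak at $k=\pi$
reported there. The transition point of Ref.~\cite{ZFSZ} corresponds to
$(\mu_c+4t/\pi)/\sqrt{Ut}\approx0.58$, which is inside our interval.

The last comparison is only indicative. The constants $u_0$ and $M$ come from compactness arguments
and are not explicit, so the theorem does not certify the value $t/U=4$, and the simulations used
an occupation cutoff. We have not determined the single-boson correlation $\la b_j^\dagger b_{j+r}\ra$
in either phase, nor excluded further transitions at densities below $M$.

\appendix
\section{The chessboard estimate}\label{app:chess}

Rotating all fields of one segment by a common phase does not change the spectrum when the joint
couplings are held fixed. In a chain built from copies of $A$ and $A^*$ we may therefore align the
phases at every joint. Each joint then has the form $2\,{\rm Re}\,\bar zz'$. Putting coherent states
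on the classical sites gives trial states for the quantum chain with the same energy.
By Eq.~(\ref{sub}),
\be\label{re}
E(AA^*)\ge2g|A|,\qquad E(A^*A)\ge2g|A|,\qquad\mathfrak e(A)\ge g|A|,
\ee
whenever the ends being joined are classical.

Write $A{\cdot}V$ for a joint with an admissible coupling $J$. We claim that
\be\label{rp}
E(A{\cdot}V)\ge\tfrac12E(AA^*)+\tfrac12E(V^*V).
\ee
The argument is that of Ref.~\cite{KLS}. Let $\Theta$ be the antiunitary map that reverses the
sites, conjugates in the number and $\tau^z$ basis, and exchanges $\tau^x$ with $\tau^z$.
It takes the Hamiltonian of a segment to that of its mirror image.

For a unit vector with Schmidt decomposition $\Psi=\sum_is_i\,u_i\otimes v_i$, put
$\Psi_A=\sum_is_i\,u_i\otimes\Theta u_i$ and $\Psi_V=\sum_is_i\,\Theta v_i\otimes v_i$.
Apart from the joints, the energy of $\Psi$ is the mean of the energies of these two vectors.
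The means of the joint operator $\sigma$ in them are
\[
a=\sum_{i,j}s_is_j|\la u_i,\tau^zu_j\ra|^2,\qquad
v=\sum_{i,j}s_is_j|\la v_i,\tau^xv_j\ra|^2 .
\]
The Cauchy--Schwarz inequality gives
$|J\la\Psi,\sigma\Psi\ra|\le2|z||z'|\sqrt{av}\le|z|^2a+|z'|^2v$, which proves Eq.~(\ref{rp}).

Let $\phi(V)=\frac12E(V^*V)$. Apply Eq.~(\ref{rp}) to $V^*{\cdot}A^*A{\cdot}V$ at its first joint:
\[
\phi(A{\cdot}V)\ge\tfrac12\phi(V)+\tfrac12\phi(A^*A{\cdot}V).
\]
Repeat this with $A^*A$ in place of $A$. After $k$ steps,
\[
\phi(A{\cdot}V)\ge(1-2^{-k})\phi(V)+2^{-k}\phi\big((A^*A)^{2^{k-1}}{\cdot}V\big)
\longrightarrow\phi(V)+\mathfrak e(A),
\]
because $V$ and its joints change the last energy by a bounded amount. Now use Eq.~(\ref{rp}) at the
first joint of $A_0{\cdot}A_1\cdots A_m$, remove $A_1,\dots,A_{m-1}$ one at a time, and apply
Eq.~(\ref{re}) to $A_0$ and $A_m$. This proves Lemma~1. $\square$

\section{The classical energy}\label{app:class}

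\emph{Amplitudes.} Let $z_j=\xi_j\ge0$, not all zero. Extend $\xi$ by reflections to a sequence of
period $2w$, on a ring of $\ell$ sites. The energy per site as $\ell\to\infty$ does not depend on
the boundary condition. The coupling matrix is $h=2\xi h_0\xi$, where $h_0$ has plane waves $e_k$ as
eigenvectors and eigenvalues $\varepsilon_k=2\cos k$. The diagonal of $|h_0|$ tends to $4/\pi$, so
\[
\F(\xi)/w=\lim_{\ell\to\infty}\mathcal D/\ell,\qquad
\mathcal D=\Tr\xi|h_0|\xi-\Tr|\xi h_0\xi| .
\]
Let $\mathcal P$ project onto the positive spectrum of $h$, and put $u_k=\xi e_k$. Set
$v_k=(1-\mathcal P)u_k$ if $\varepsilon_k>0$, and $v_k=\mathcal Pu_k$ otherwise. Then
$\mathcal D=2\sum_k|\varepsilon_k|\,\|v_k\|^2$.

For $\varepsilon_k>0>\varepsilon_l$ we have
$\la e_k,\xi^2e_l\ra=\la v_k,u_l\ra+\la u_k,v_l\ra$. By Cauchy--Schwarz,
\[
\frac{\varepsilon_k|\varepsilon_l|}{\varepsilon_k+|\varepsilon_l|}\,|\la e_k,\xi^2e_l\ra|^2
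\le\varepsilon_k|\la v_k,u_l\ra|^2+|\varepsilon_l|\,|\la u_k,v_l\ra|^2 .
\]
Bessel's inequality gives $\sum_l|\la v_k,u_l\ra|^2\le\xi_{\max}^2\|v_k\|^2$. The sum of the
right side over $k$ and $l$ is therefore at most $\xi_{\max}^2\mathcal D/2$.

The matrix element on the left is the Fourier coefficient $c_q$ of $\xi^2$, with $q=l-k$.
For $0<q\le\pi$ put $k=\pi/2-q/2+y$ with $|y|<q/2$, and $s=\sin(q/2)$. Negative $q$ is symmetric.
The total weight of $|c_q|^2$ in the lower bound for $\xi_{\max}^2\mathcal D/\ell$ tends to
\[
\frac1\pi\int_{-q/2}^{q/2}\frac{s^2-\sin^2y}{s\cos y}\,dy
\ge\frac1\pi\int_{-s}^{s}\frac{s^2-v^2}{s}\,dv=\frac{4s^2}{3\pi},
\]
where we used $1/\cos y\ge\cos y$. Since $4s^2$ is the symbol of the lattice Laplacian,
\be\label{amp}
\F(\xi)\ge\frac1{3\pi\xi_{\max}^2}\sum_{j=1}^{w-1}(\xi_{j+1}^2-\xi_j^2)^2 .
\ee

\emph{Phases.} Let $z_j=\xi_je^{i\varphi_j}$. The inner couplings are
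$J_j=J_j^0\cos(\varphi_{j+1}-\varphi_j)$ with $J_j^0=2\xi_j\xi_{j+1}$. The joints do not depend on
the phases. As a function of the couplings, $\mathcal E$ is convex and even in each one, so it is
nondecreasing in each $|J_j|$. Thus $\F(z)\ge\F(\xi)\ge0$.

In Bloch form, $\mathcal E=\frac14\int\frac{d\vartheta}{2\pi}\Tr|h_\vartheta|$ with $2w\times2w$
matrices $h_\vartheta$. At constant positive couplings these are invertible except at finitely many
$\vartheta$. By dominated convergence $\mathcal E$ is differentiable there. Translation invariance
and homogeneity give $\partial\mathcal E/\partial J_j=2/\pi$ for each inner bond.

The subgradients of a convex function converge to the gradient at a point of differentiability.
Hence, as all $z_j/\alpha\to1$,
\be\label{ph}
\F(z)-\F(\xi)\ge\Big(\frac2\pi-o(1)\Big)\sum_{j=1}^{w-1}(J_j^0-J_j).
\ee
Adding Eqs.~(\ref{amp}) and (\ref{ph}) gives
\[
\F(z)\ge(1-o(1))\,\frac2\pi\sum_{j=1}^{w-1}
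\Big[\frac23(\xi_{j+1}-\xi_j)^2+\alpha^2(\varphi_{j+1}-\varphi_j)^2\Big].
\]
Passing from polar to Cartesian differences changes this positive definite form by a relative
amount $o(1)$. This proves (b).

Suppose that $\F(z)=0$ and $z\ne0$. By Eq.~(\ref{amp}) all $\xi_j$ are equal. Monotonicity and the
positive derivative then force $|J_j|=J_j^0$, that is, $z_j=\pm z_1$ for all $j$. On the unit sphere,
(a) follows near this zero set from (b) and the symmetries of $\F$, and elsewhere from compactness.
Homogeneity extends it to all $z$. This proves Lemma~3. $\square$

\section{Locating a window of prescribed density}\label{app:loc}

\emph{Concentration.} Let $I$ be an interval of $S$ sites, with open-chain operator $K_I$ and
particle number $N_I$. Equation~(\ref{sub}) at $\mu\pm\eta$ and the regularity of $\mu$ give
\[
K_I-gS\ge\eta|N_I-\rho S|-\eta S\,\epsilon(\eta),\qquad\epsilon(\eta)\to0\ \text{as }\eta\to0 .
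\]
Tile the chain by such intervals and average over the $S$ offsets. The cut bonds cost at most
$2\la N\ra/S$. In a ground state this yields
\[
\limsup_{L\to\infty}\frac1L\sum_I\Big\la\Big|\frac{N_I}S-\rho\Big|\Big\ra
\le\epsilon(\eta)+\frac{2\rho}{\eta S},
\]
where the sum runs over all intervals of $S$ sites.

The quantity $\varrho_S(x)$ is a convex combination of the $N_I/S$ with exponentially decaying
weights, and the ends of the chain contribute $o(1)$ on average. We may therefore fix a large power
of two $S>w+3$ with the following property. For large $L$ and a suitable $x_0$, consider the blocks
$[x,x+S]$ with $x\in x_0+2S\mathbb Z$, at distance at least $S$ from the ends. Then
$|\varrho_S(x)/\rho-1|\le1/8$ holds with average probability at least $1/2$.

\emph{Cost of a cutoff.} Let $\chi_y(n)$ be real functions of the occupations, with
$\int\chi_y^2\,dy=1$ on the support of a unit vector $\Psi$. Replacing $\Psi$ by the mixture of the
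$\chi_y\Psi$ changes the energy by
\[
-\frac12\sum_{n,n'}\Psi(n)^*T_{nn'}\Psi(n')\int[\chi_y(n)-\chi_y(n')]^2dy .
\]
By the Schur test, this is at most
\be\label{ims}
\sup_n\sum_j(n_j+n_{j+1}+1)\max_{n'}\int[\chi_y(n)-\chi_y(n')]^2dy .
\ee
Here $n$ and $n'$ lie in the support of $\Psi$ and differ by one hop on the bond $(j,j+1)$.
Such a hop changes $\tilde n$ by a function with zero integral and exponential decay. Hence
\be\label{hop}
|\varrho_s(y;n)-\varrho_s(y;n')|\le\frac Cs\big(e^{-|y-j|}+e^{-|y+s-j|}\big).
\ee
For an interval $[x,x+s']$ with $s'\ge1$, and $d_j$ the distance of $j$ from it, the definition of
$\tilde n$ gives
\be\label{mass}
\sum_j(n_j+n_{j+1}+1)e^{-d_j}\le Cs'\,[\varrho_{s'}(x)+1].
\ee

\emph{First step.} In each block use two cutoffs, $\cos\vartheta$ (success) and $\sin\vartheta$
(failure). The angle $\vartheta$ rises linearly from $0$ to $\pi/2$ as $|\varrho_S(x)/\rho-1|$ goes
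from $1/8$ to $1/4$, and is constant outside this range. Only configurations with
$\varrho_S(x)\le3\rho$ contribute to Eq.~(\ref{ims}). By Eqs.~(\ref{hop}) and (\ref{mass}) the cost
is at most $C/(\rho S)$ per block. The mean number of successes is at least $L/(5S)$.

\emph{Halving step.} Suppose that the state is supported on $|\varrho_{2s}(x)/\rho-1|\le\gamma$, with
$\gamma\le1/2$. Put $\eta=s^{-1/4}/100$. For real $y\in[x,x+s]$, let $\varphi_y$ be the piecewise
linear function of $|\varrho_s(y)/\rho-1|$ that equals $1$ up to $\gamma+\eta$ and vanishes from
$\gamma+2\eta$ on. Define
\[
\chi_y=\varphi_y/\sqrt Z,\qquad Z=\int_x^{x+s}\varphi_y^2\,dy .
\]
Since $\varrho_{2s}(x)=\frac12[\varrho_s(x)+\varrho_s(x+s)]$, some $y$ has
$\varrho_s(y)=\varrho_{2s}(x)$. Over a unit distance $\tilde n$ changes by at most a factor $e$.
Thus $\tilde n\le C\rho s$ on $[x,x+2s]$, and $|\partial_y\varrho_s|\le C\rho$.
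It follows that $Z\ge\eta/C$.

Let $d_j$ be the distance of $j$ from $[x,x+2s]$. Equation~(\ref{hop}) gives
\[
\int[\chi_y(n)-\chi_y(n')]^2dy\le\frac4{Z(n)}\int[\varphi_y(n)-\varphi_y(n')]^2dy
\le\frac{Ce^{-d_j}}{\eta^3\rho^2s^2}.
\]
By Eqs.~(\ref{ims}) and (\ref{mass}), the step costs at most $C/(\eta^3\rho s)\le Cs^{-1/4}/\rho$.
Each new state is supported on $|\varrho_s(y)/\rho-1|\le\gamma+2\eta$, and its interval $[y,y+s]$
lies inside the old one.

\emph{Conclusion.} In every successful block perform the halving step for $s=S/2,S/4,\dots,1$, and
mark the final $y$. All cutoffs are diagonal in the occupations, so they preserve earlier support
conditions. The final tolerance is at most
\[
\frac14+\frac2{100}\sum_{k\ge0}2^{-k/4}<\frac12 .
\]
The total cost per block is at most $C/\rho$, independently of $S$. The marks are at least $S$ apart,
and the initial excess is $o(L)$. This proves Lemma~6. $\square$

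\end{document}
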